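\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,times}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CZ}{\mu_{\mathrm{CZ}}}
\newcommand{\Rab}{\mu_{\mathrm{Rab}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\virdim}{virdim}

\begin{document}

\title[The index formula in Rabinowitz Floer homology]{A short proof of the index formula in Rabinowitz Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merry and Paternain computed the virtual dimension of the moduli spaces of
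Rabinowitz Floer homology in terms of Conley-Zehnder indices and a sign, which
records how the period varies along an orbit cylinder. In this note we give a
short proof of their formula. We join the linearized operator by a straight
line to the direct sum of the ordinary Floer operator and a scalar ordinary
differential operator. The tangent vector to the orbit cylinder shows that the
index does not change along this line. No comparison of spectral flows is
needed, and the orbits may have any nullity. We also include their formula for
the Morse index of the free time action functional.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected orientable manifold of dimension $n$, and let
$\sigma$ be a closed $2$-form on $M$. We give $\pi:T^*M\to M$ the
\textbf{twisted symplectic form} $\omega=d\lambda_0+\pi^*\sigma$, where
$\lambda_0=p\,dq$. Fix a Tonelli Hamiltonian $H:T^*M\to\R$ and a regular value
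$k$ of $H$. We write $L$ for the dual Lagrangian, $X_H$ for the vector field
with $\omega(\cdot,X_H)=dH$, and $\phi_t$ for its flow.

For a loop $q:S^1=\R/\Z\to M$, let $\Phi(q)$ be the integral of $\sigma$ over a
cylinder joining $q$ to a reference loop. This is well defined when $\sigma$
has a bounded primitive on the universal cover. In general $\Phi$ is defined
locally and up to a constant, which is enough here because only its
derivatives will be used.

Merry and Paternain \cite{MP} proved two index theorems for closed orbits of
energy $k$. The subject of this note is a simpler proof of the one that
concerns Rabinowitz Floer homology, Theorem \ref{thm:rab} below. We begin with
its Lagrangian companion, where the same sign appears for an elementary reason.

\subsection{The Morse index}

The \textbf{free time action functional} is defined on pairs consisting of a
$W^{1,2}$ loop $q$ in $M$ and a number $T>0$ by
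\[
\mathcal S_k(q,T):=T\int_{S^1}\bigl(L(q,\dot q/T)+k\bigr)\,dt+\Phi(q).
\]
Its critical points correspond to closed orbits of energy $k$ and period $T$.
At such a point let $i(q,T)$ be the Morse index of $\mathcal S_k$, and let
$i_T(q)$ be the Morse index of $\mathcal S_k(\cdot,T)$.

\begin{defn}
An \textbf{orbit cylinder} through $(q,T)\in\Crit(\mathcal S_k)$ is a smooth
family $(q_e,T(e))\in\Crit(\mathcal S_e)$, defined for $e$ near $k$ and equal
to $(q,T)$ at $e=k$. It is \textbf{non-degenerate} if $T'(k)\neq0$, and then
the \textbf{correction term} is $\chi(q,T):=-\sign T'(k)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{MP}}]\label{thm:morse}
If $(q,T)\in\Crit(\mathcal S_k)$ lies on a non-degenerate orbit cylinder, then
\[
i(q,T)=i_T(q)+\tfrac12-\tfrac12\chi(q,T).
\]
\end{thm}

\subsection{The virtual dimension of the moduli spaces}

The \textbf{Rabinowitz action functional} is defined on pairs consisting of a
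loop $x$ in $T^*M$ and a number $\eta\in\R$ by
\[
\mathcal A_k(x,\eta):=\int_{S^1}x^*\lambda_0+\Phi(\pi\circ x)
-\eta\int_{S^1}(H(x)-k)\,dt.
\]
Choose an almost complex structure $J$ for which $\omega(J\cdot,\cdot)$ is a
Riemannian metric. The corresponding $L^2$-gradient is
\[
\nabla\mathcal A_k(x,\eta)=\Bigl(J(x)\bigl(\dot x-\eta X_H(x)\bigr),\
-\int_{S^1}(H(x)-k)\,dt\Bigr).
\]
Thus $v=(x,\eta)$ is critical when $x$ is a $1$-periodic orbit of $\eta X_H$ in
$H^{-1}(k)$. The \textbf{nullity} of $v$ is
\[
\nu(v):=\dim\ker(d_{x(0)}\phi_\eta-I),
\]
and $v$ is \textbf{strongly non-degenerate} if $\nu(v)=1$. We write
$\CZ(v)\in\frac12\Z$ for the \textbf{Conley-Zehnder index}, as extended in
\cite{RS93}, of the path $d_{x(0)}\phi_{\eta t}$, $0\le t\le1$. It is computed
in a symplectic trivialization of $x^*TT^*M$ that identifies the vertical
subbundle with $0\times\R^n$. The sign convention is that of \cite{MP}, and is
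spelled out in Subsection \ref{sub:background}.

\begin{defn}
Let $v=(x,\eta)\in\Crit(\mathcal A_k)$ with $\eta\ne0$. An \textbf{orbit
cylinder} through $v$ is a smooth family
$v_e=(x_e,\eta(e))\in\Crit(\mathcal A_e)$, defined for $e$ near $k$, with
$v_k=v$. It is \textbf{non-degenerate} if $\eta'(k)\ne0$, and then we set
\[
\chi(v):=-\sign\eta'(k),\qquad \Rab(v):=\CZ(v)-\tfrac12\chi(v).
\]
\end{defn}

In terms of the period $T(e)=|\eta(e)|$ we have
$\chi(v)=\sign(\eta)\sign(-T'(k))$, which is the form used in \cite{MP}.

For critical points $v_\pm$, let $\mathcal M(v_-,v_+)$ be the space of
solutions of
\[
\partial_su+\nabla\mathcal A_k(u)=0,\qquad \lim_{s\to\pm\infty}u(s)=v_\pm,
\]
with no quotient by translations. Its \textbf{virtual dimension} is the
Fredholm index of the linearization $D_u$ of this equation, acting from
$W^{1,p}$ to $L^p$ with weight $e^{\delta|s|}$, for small $\delta>0$. This
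index is independent of $p$, and as in \cite{MP} we take $p=2$.

\begin{thm}\label{thm:rab}
Suppose that $v_\pm=(x_\pm,\eta_\pm)\in\Crit(\mathcal A_k)$, with
$\eta_\pm\neq0$, lie on non-degenerate orbit cylinders. Then for every
$u\in\mathcal M(v_-,v_+)$ and all small $\delta>0$ the operator $D_u$ is
Fredholm, and
\begin{equation}\label{eq:main}
\ind D_u=\Rab(v_-)-\Rab(v_+)-\tfrac12\bigl(\nu(v_-)+\nu(v_+)\bigr).
\end{equation}
In particular, if $v_\pm$ are strongly non-degenerate then
\begin{equation}\label{eq:MP}
\virdim\mathcal M(v_-,v_+)=\Rab(v_-)-\Rab(v_+)-1.
\end{equation}
\end{thm}

\begin{rem}
Formula \eqref{eq:MP} is \cite[Theorem 1.10]{MP}. Strong non-degeneracy is
imposed there in the text that introduces the theorem, rather than in the
statement. The example in Section \ref{sec:example} shows that \eqref{eq:MP}
can fail without it. Formula \eqref{eq:main} is what holds when only the orbit
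cylinders are assumed.
\end{rem}

\subsection{Relationship with earlier work}

The operator $D_u$ consists of the ordinary Floer operator $\partial_s+A$,
bordered by a row and a column that come from the multiplier $\eta$. The
problem is to find the contribution of this border to the index. In \cite{MP}
the index is first converted into a regularized spectral flow by a theorem of
Robbin and Salamon \cite{RS95}. The border is then removed by the comparison
theorem of Cieliebak and Frauenfelder \cite[Theorem C.5]{CF}, and the resulting
signatures are evaluated on the orbit cylinders. What remains is given by the
classical formula of Salamon and Zehnder \cite{SZ}.

We keep this classical formula, and we keep from \cite{MP} the identity
\eqref{eq:cyl} obtained by differentiating along the cylinder. In place of the
other steps we use the line segment
\[
\partial_s+\begin{pmatrix}A&rh\\ rh^*&(1-r)c\end{pmatrix},\qquad 0\le r\le1,
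\]
where $h=-\nabla H$ and $c(s)$ is a function with limits $\chi(v_\pm)$. At
$r=1$ this is $D_u$, and at $r=0$ it is a direct sum. Uncoupling an operator by
a homotopy is of course an old device. The point is the entry in the corner.
Without it the asymptotic operators would gain a kernel vector at $r=0$, and one
would have to track an eigenvalue tending to zero. With it no non-zero
eigenvalue comes near zero, as one matrix multiplication shows (Lemma
\ref{lem:gap}). The correction terms then appear as the index of the scalar
operator $\partial_s+c$.

There are other approaches, which also go through the spectral flow. Bourgeois
and Oancea \cite{BO} treat general parametrized action functionals, by matching
the crossing forms of the Hessians with those of a symplectic path in an
extended phase space. Benevieri and Piccione \cite{BP} compare the spectral
flow of a path of quadratic forms with that of its restriction to a subspace of
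finite codimension. Vit\'orio's proof \cite{V} of their formula is the closest
to ours in spirit, since it too deforms the end points to block diagonal form
without changing the nullity. It then closes up the path, and it needs a
further reduction when the restricted forms are degenerate, as they always are
here. For invertible matrices the sign rule behind all these results is
Haynsworth's inertia formula \cite{Hay}.

For Theorem \ref{thm:morse} we claim no new idea. The proof below is that of
\cite{MP}, where it is credited to the referee, with the auxiliary variation
and the spectral decompositions left out. See \cite{PWY} for an extension that
includes the case $T'(k)=0$.

\section{Proofs}

\subsection{The proof of Theorem \ref{thm:morse}}

Let $Q$ be the Hessian of $\mathcal S_k$ at $(q,T)$, and let $Z$ be the
derivative of $(q_e,T(e))$ at $e=k$. Since
$\mathcal S_e=\mathcal S_k+(e-k)T$, we have $d\mathcal S_k=(k-e)\,dT$ at
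$(q_e,T(e))$. Differentiating at $e=k$ gives $Q(Z,\cdot)=-dT$. As
$dT(Z)=T'(k)\ne0$, each tangent vector is uniquely of the form
$Y=(\zeta,0)+aZ$, and
\[
Q(Y,Y)=Q\bigl((\zeta,0),(\zeta,0)\bigr)-T'(k)\,a^2 .
\]
The index of a direct sum of quadratic forms is the sum of the indices. The
first summand has index $i_T(q)$ and the second has index
$\frac12-\frac12\chi(q,T)$. \qed

\subsection{The Fredholm index}\label{sub:background}

This subsection collects standard material, none of which involves orbit
cylinders. Call a bounded operator between Hilbert spaces
\textbf{semi-Fredholm} if it has finite dimensional kernel and closed range.
Its index then lies in $\Z\cup\{-\infty\}$.

Put $J_0=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$. A loop
$S(t)$ of symmetric $2n\times2n$ matrices defines a self-adjoint operator
$J_0\partial_t+S$ on $L^2(S^1,\R^{2n})$ with compact resolvent. It also defines
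a symplectic path by $\dot\Psi=J_0S\Psi$, $\Psi(0)=I$. Let $\mu(S)$ be
\emph{minus} the Robbin-Salamon index \cite{RS93} of $\Psi|_{[0,1]}$, so that
$\mu(-\delta I)=n$ for small $\delta>0$. We quote two results.

\begin{enumerate}
\item[(F1)] \cite[Theorems IV.5.17 and IV.5.26]{K}. The index is locally
constant on the set of semi-Fredholm operators, and this set is stable under
compact perturbations.
\item[(F2)] \cite{SZ}, \cite[Theorem 2.2]{S}. Let $S(s,t)$ be a continuous
matrix valued function on $\R\times S^1$ that converges uniformly to symmetric
loops $S^\pm$ as $s\to\pm\infty$. If both operators $J_0\partial_t+S^\pm$ are
injective, then $\partial_s+J_0\partial_t+S:W^{1,2}\to L^2$ is Fredholm of
index $\mu(S^-)-\mu(S^+)$.
\end{enumerate}

The weights will shift $S^\pm$ by small constants. If
$\nu=\dim\ker(J_0\partial_t+S)$ and $\delta>0$ is small, then
\begin{equation}\label{eq:shift}
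\mu(S\mp\delta I)=\mu(S)\pm\tfrac12\nu .
\end{equation}
Indeed, let $\Psi_\lambda$ be the path defined by $S-\lambda I$. By the
homotopy and catenation properties of the index, $\mu(S)-\mu(S\mp\delta I)$ is
the Robbin-Salamon index of $\Psi_\lambda(1)$ as $\lambda$ runs from $0$ to
$\pm\delta$. Crossings occur at the eigenvalues of $J_0\partial_t+S$, hence
only at the end point $\lambda=0$, which counts with weight $\frac12$. The
crossing form on the $\nu$-dimensional space $\ker(\Psi_0(1)-I)$ is
\[
\bigl\langle\Psi_0(t)w,\,-J_0\,\partial_\lambda|_{\lambda=0}\Psi_\lambda(t)w
\bigr\rangle\Big|_{t=1}=-\int_0^1|\Psi_0(t)w|^2\,dt,
\]
as one sees by differentiating in $t$. It is negative definite, and
\eqref{eq:shift} follows.

We also need the usual a priori estimate (compare \cite{RS95}), with room for
the multiplier. Set
\begin{align*}
E&:=L^2(S^1,\R^{2n})\oplus\R, & W&:=W^{1,2}(S^1,\R^{2n})\oplus\R,\\
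\mathcal E&:=L^2(\R,E), &
\mathcal W&:=W^{1,2}(\R\times S^1,\R^{2n})\oplus W^{1,2}(\R,\R).
\end{align*}
From now on, unmarked norms and inner products are those of $L^2$.

\begin{lem}\label{lem:semi}
Let $B(s)=\diag(J_0\partial_t,0)+K(s)$, where $K$ is a norm continuous path of
bounded operators on $E$ with symmetric limits as $s\to\pm\infty$. If both
limits of $B$ are injective, then $D=\partial_s+B:\mathcal W\to\mathcal E$ is
semi-Fredholm.
\end{lem}

\begin{proof}
The restriction maps $\mathcal W\to L^2([-R,R],E)$ are compact by Rellich's
theorem. Hence a change of $K$ that keeps its limits alters $D$ by a norm limit
of compact operators. By (F1) we may therefore take $K$ smooth, symmetric, and
equal to its limits for $|s|\ge1$. For $z\in W$ we have
$\|z\|_W\le C(\|B(s)z\|+\|z\|)$. When $|s|\ge1$ the last term can be dropped
after enlarging $C$, because $B(s)$ is injective and $W\hookrightarrow E$ is
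compact. For smooth compactly supported $z\in\mathcal W$, integration by parts
gives
\[
\|Dz\|^2=\|\partial_sz\|^2+\|Bz\|^2-\int_{-1}^1\langle K'(s)z,z\rangle\,ds .
\]
Thus $\|z\|_{\mathcal W}\le C'\bigl(\|Dz\|+\|z\|_{L^2([-1,1],E)}\bigr)$ on
$\mathcal W$. Since restriction is compact, $D$ is semi-Fredholm.
\end{proof}

\subsection{The proof of Theorem \ref{thm:rab}}

Fix $u=(x,\eta)\in\mathcal M(v_-,v_+)$. The vertical subbundle of $x^*TT^*M$ is
Lagrangian, and it is trivial over $[-\infty,\infty]\times S^1$ because $M$ is
orientable. An orthonormal frame of it determines a trivialization of
$x^*TT^*M$ that takes $(\omega,J)$ to $(dp\wedge dq,J_0)$ and the vertical to
$0\times\R^n$. In this trivialization
\[
D_u=\partial_s+\begin{pmatrix}A(s)&h(s)\\ h(s)^*&0\end{pmatrix},
\qquad A(s)=J_0\partial_t+S(s,\cdot),
\]
where $h(s)$ represents $-\nabla H(x(s,\cdot))$ and
$h^*=\langle h,\cdot\rangle$. As $s\to\pm\infty$, $S$ and $h$ converge
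uniformly, and the matrix tends to the Hessian of $\mathcal A_k$ at $v_\pm$.
The limits $S^\pm$ are symmetric, and the symplectic paths they define are the
linearized flows along $x_\pm$. Hence $\mu(S^\pm)=\CZ(v_\pm)$ and
$\dim\ker(J_0\partial_t+S^\pm)=\nu(v_\pm)$.

\begin{lem}\label{lem:gap}
Let $v$ be one of $v_\pm$, let $A$ and $h$ be the corresponding limits, and put
\[
B_r:=\begin{pmatrix}A&rh\\ rh^*&(1-r)\chi(v)\end{pmatrix},\qquad 0\le r\le1 .
\]
The non-zero eigenvalues of $B_r$ are bounded away from zero, uniformly in $r$.
\end{lem}

\begin{proof}
Along the orbit cylinder, $\nabla\mathcal A_k(v_e)=(0,k-e)$. Let $(\xi,\eta')$
be the derivative of $v_e$ at $e=k$. Differentiating gives
\begin{equation}\label{eq:cyl}
A\xi+\eta'h=0,\qquad\langle h,\xi\rangle=-1 .
\end{equation}
Since $\chi(v)\eta'=-|\eta'|$, it follows that
\begin{equation}\label{eq:key}
B_r\begin{pmatrix}r\xi\\ \eta'\end{pmatrix}
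=-\bigl(r^2+(1-r)|\eta'|\bigr)\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
The number $r^2+(1-r)|\eta'|$ has a positive minimum on $[0,1]$, because
$\eta'\neq0$.

Let $(\zeta,b)$ be a unit eigenvector of $B_r$ with eigenvalue $\lambda\ne0$.
Pairing it with \eqref{eq:key} and using the symmetry of $B_r$, we get
$|b|\le C_1|\lambda|$. By \eqref{eq:cyl}, $h$ lies in the range of $A$. So does
$\lambda\zeta=A\zeta+rbh$, and hence $\zeta\perp\ker A$. As $A$ has discrete
spectrum,
\[
\|\zeta\|\le C_2\|A\zeta\|=C_2\|\lambda\zeta-rbh\|\le C_3|\lambda| .
\]
Thus $1\le\|\zeta\|+|b|\le(C_1+C_3)|\lambda|$, with constants independent of
$r$ and $\lambda$.
\end{proof}

Choose smooth functions $\rho,c:\R\to\R$ with $\rho(s)=|s|$ and
$c(s)=\chi(v_\pm)$ for $\pm s\ge1$. For $0\le r\le 1$ define
$D^r:\mathcal W\to\mathcal E$ by
\[
D^r:=\partial_s+\begin{pmatrix}A(s)&rh(s)\\ rh(s)^*&(1-r)c(s)\end{pmatrix}
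-\delta\rho'(s).
\]
Then $D^1=e^{\delta\rho}D_ue^{-\delta\rho}$, so $D^1$ is conjugate to $D_u$
acting on the weighted spaces. The limit of $D^r-\partial_s$ at $\pm\infty$ is
the operator $B_r\mp\delta$ belonging to $v_\pm$. If $\delta\in(0,1)$ is small,
Lemma \ref{lem:gap} shows that these limits are injective for all $r$. Each
$D^r$ is then semi-Fredholm by Lemma \ref{lem:semi}, and (F1) gives
\[
\ind D_u=\ind D^1=\ind D^0 .
\]

The operator $D^0$ is the direct sum of $\partial_s+A-\delta\rho'$ and the
scalar operator $\partial_s+g$, where $g=c-\delta\rho'$. By (F2) and
\eqref{eq:shift}, the first summand has index
\[
\mu(S^-+\delta I)-\mu(S^+-\delta I)
=\CZ(v_-)-\CZ(v_+)-\tfrac12\bigl(\nu(v_-)+\nu(v_+)\bigr).
\]
The kernel and cokernel of the second summand consist of the square integrable
multiples of $\exp(-\int_0^sg)$ and of $\exp(\int_0^sg)$ respectively. Near
$\pm\infty$ the function $g$ is a constant of sign $\chi(v_\pm)$. So the kernel
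is non-zero exactly when $\chi(v_+)>\chi(v_-)$, the cokernel is non-zero
exactly when $\chi(v_+)<\chi(v_-)$, and
\[
\ind(\partial_s+g)=\tfrac12\chi(v_+)-\tfrac12\chi(v_-).
\]
Adding the two indices gives \eqref{eq:main}. The sum is finite, so $D_u$ is
Fredholm. \qed

\section{An example}\label{sec:example}

The flat torus illustrates both the entry in the corner and the nullity term.
Take $M=\R^n/\Z^n$, $\sigma=0$, $H=\frac12|p|^2$, $J=J_0$ and $k=\frac12$. With
$a=(1,0,\dots,0)$, the family
\[
x_e(t)=\bigl(ta,\sqrt{2e}\,a\bigr),\qquad \eta(e)=1/\sqrt{2e}
\]
is a non-degenerate orbit cylinder through $v=(x_k,1)$, and $\chi(v)=1$. Here
$A=J_0\partial_t-\diag(0,I)$ and $h=(0,-a)$, so $Ah=-h$. The plane spanned by
$(h,0)$ and $(0,1)$ is invariant under $B_r$, which acts on it by
\[
\begin{pmatrix}-1&r\\ r&1-r\end{pmatrix}.
\]
The determinant $-(r^2+1-r)$ never vanishes, and on the orthogonal complement
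of the plane $B_r$ does not depend on $r$. With the opposite sign in the corner
the determinant would be $1-r-r^2$, and an eigenvalue would cross zero.

Finally, $d\phi_1=\left(\begin{smallmatrix}I&I\\0&I\end{smallmatrix}\right)$,
so $\nu(v)=n$. By \eqref{eq:main} the constant solution in $\mathcal M(v,v)$
has index $-n$. For $n\ge2$, therefore, non-degenerate orbit cylinders alone do
not imply \eqref{eq:MP}.

\end{document}
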